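\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sO}{{\mathsf O}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sW}{{\mathsf W}}
\newcommand{\rH}{{\mathrm H}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
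\newcommand{\str}{\operatorname{str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{{\operatorname{id}}}

\let\al=\alpha
\let\eps=\varepsilon
\let\la=\lambda
\let\si=\sigma
\let\vhi=\varphi
\let\ze=\zeta
\let\Om=\Omega

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Hecke categories force the spetsial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the spetsial Hecke algebra of an irreducible complex reflection
group $W$ has a categorification with the basic formal properties of complexes
of Soergel bimodules, then $W$ is spetsial. Thus the groups which are excluded
from the theory of spetses on numerical grounds have no such categorification.
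The obstruction is a form of the Deligne--Lusztig degree formula, which we prove
for an abstract class of smooth and proper monoidal categories by splitting off
a principal block from their categorical trace.
\end{abstract}

\keywords{complex reflection groups, spetses, Hecke category, categorical trace,
  generic degrees}

\subjclass[2020]{20C08, 20F55, 18N25; secondary: 16E40, 20C33}


\maketitle

\section{Introduction}
Let $W\le\GL(V)$ be an irreducible finite complex reflection group of rank $n$.
The theory of spetses goes back to Brou\'e's question whether every such group
is the Weyl group of some analogue of a finite group of Lie type (see
\cite[\S1]{MaICM}). Unipotent degrees were constructed in
\cite{Ma95,BMM99,BMM14}, and Kessar--Malle--Semeraro \cite{KMS} use them to
study principal $\ell$-blocks. These degrees are only available for the
\emph{spetsial} groups
$$\fS_{n+1},\quad G(e,1,n),\quad G(e,e,n),\quad
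  G_i\ \text{ with } i\in\{4,6,8,14,23,\ldots,30,32,\ldots,37\}.$$
The list comes from an inspection of Schur elements: by Malle
\cite[Prop.~8.1]{Ma00} these are the groups whose generic degrees are
polynomials. That property is demanded by analogy with finite reductive groups.
The purpose of this paper is to derive it from a structure whose definition
makes sense for all $W$.

For a Weyl group, the unipotent representations can be recovered from the Hecke
category as a categorical trace of Frobenius (see for instance \cite{Ete,Re}).
This category has a description in terms of the reflection representation, by
complexes of Soergel bimodules \cite{So07,Ro06}. It is therefore natural to look
for a Hecke category of $W$ as the object underlying a spets. For work in this
direction on particular imprimitive groups see \cite{BR,GT,LTV}.

We use the following notion (see Definition~\ref{def:Hecke cat}). Let $R=S(V)$,
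graded with $V$ in degree $d>0$, and put $q=v^d$, where $v$ records the grading.
A \emph{Hecke category} for $W$ is a graded pivotal monoidal dg category $\sC$
over $\CC$ with $\End(\one)=R$, which is smooth and proper over $R$ and is
generated over $\Frac(R)$ by invertible objects $T_w$, $w\in W$, conjugating $R$
as $w$ does. No weight structure, $t$-structure or positivity is required, and
no braid relations between objects. The algebra $A=\CC\otimes K_0(\sC)$ carries
the \emph{Euler form}
$$t:A\to\CC[v^{\pm1}],\qquad t([Y])=(1-q)^n\dim_v\Hom(\one,Y).$$

For a family $\bm=(m_H)$ of non-zero integers indexed by the $W$-orbits of
reflecting hyperplanes, let $\cH(W,\bm)$ be the Hecke algebra over
$\CC[v^{\pm1}]$ with deformed order relations
$$(\si-v^{m_H})(1+\si+\cdots+\si^{e_H-1})=0.\eqno(\cH)$$
Here $\si$ is a braid reflection around $H$, and $e_H$ is the order of the
pointwise stabiliser of $H$. For constant $\bm$ this is the \emph{spetsial Hecke
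algebra}, which is defined for every $W$. We say that $\sC$ \emph{categorifies}
$\cH(W,\bm)$ if there is a homomorphism $\cH(W,\bm)\to A$ which sends braid
reflections to classes of invertible objects inducing the corresponding
reflections, and along which $t$ pulls back to a symmetrising form (see
Definition~\ref{def:categorifies}). The last condition holds, for example, if
the morphism spaces categorify the canonical trace. Our main result is:

\begin{thmA}   \label{thm:main}
 Let $W$ be an irreducible complex reflection group, and suppose that
 $\cH(W,\bm)$ is categorified by a Hecke category. Then $|m_H|=d$ for all $H$,
 and one of the following holds:
 \begin{enumerate}
  \item[\rm(1)] $W$ is spetsial; or
  \item[\rm(2)] $W$ is $G_5$ or $G_{10}$, and the two entries of $\bm$ have
   opposite signs.
 \end{enumerate}
 In particular, if the spetsial Hecke algebra of $W$ is categorified by a Hecke
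 category, then $W$ is spetsial.
\end{thmA}

So for $G(e,p,n)$ with $1<p<e$, $n\ge2$, and for fourteen exceptional groups,
among them $G_{12}$, $G_{22}$ and $G_{31}$, none of the algebras $\cH(W,\bm)$
has a categorification of this kind. Neither has an Iwahori--Hecke algebra of
irreducible finite type with unequal positive parameters. On the other hand,
Soergel bimodules provide examples for all real $W$, and we construct examples
for all cyclic $W$ (Propositions~\ref{prop:real} and~\ref{prop:cyclic}).

Theorem~\ref{thm:main} is a consequence of the following general formula, in
which $W$ need not be a reflection group.

\begin{thmA}   \label{thm:formula}
 Let $W\le\GL(V)$ be finite and let $\sC$ be a Hecke category for $W$. There
 are roots of unity $\eps_w$ and $\CC[v^{\pm1}]$-linear maps
 $\mu_w:A\to\CC[v^{\pm1}]$, for $w\in W$, such that
 $$t=\frac{1}{|W|}\sum_{w\in W}\eps_w\,\frac{(1-q)^n}{\det_V(1-qw^{-1})}\,\mu_w,$$
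 and such that for every $\xi\in\CC^\times$ the specialisation of $\mu_w$ at
 $v=\xi$ is a virtual character of the algebra $A/(v-\xi)A$.
\end{thmA}

For a reflection group with degrees $d_1,\ldots,d_n$ set
$P_W=\prod_i(1-q^{d_i})/(1-q)$. We obtain:

\begin{corA}   \label{cor:degrees}
 Suppose that $\sC$ categorifies $\cH(W,\bm)$, and let $f_\chi$ be the Schur
 elements of the resulting form on $\cH(W,\bm)$. Then there are integers
 $n_{\chi,w}$ with
 $$\frac{P_W}{f_\chi}=\frac{1}{|W|}\sum_{w\in W}\eps_w\,n_{\chi,w}\,
   \frac{\prod_i(1-q^{d_i})}{\det_V(1-qw^{-1})}.$$
 In particular the generic degrees $P_W/f_\chi$ are polynomials in $q$, and they
 are linear combinations of fake degrees.
\end{corA}

This has the shape of the formula
$\rho(1)=|W|^{-1}\sum_w\langle\rho,R_w\rangle R_w(1)$ of Deligne--Lusztig
\cite{DL} for a unipotent character $\rho$. The integers $n_{\chi,w}$ take the
place of the multiplicities of principal series characters in the
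Deligne--Lusztig characters $R_w$. The proofs of Theorem~\ref{thm:formula} and
Corollary~\ref{cor:degrees} do not use the classification of reflection groups.

Our method was suggested by \cite{KMS}, where divisibility properties of
character degrees are obtained by identifying a Yokonuma type algebra with the
group algebra of a torus normaliser. Here the corresponding role is played by
the endomorphism algebra $E$ of the image of the unit object in the categorical
trace of $\sC$. We show that $E$ is free of rank $|W|$ over the Hochschild
homology of $R$, with degree zero part $\CC W$ (Proposition~\ref{prop:E}). The
main step is that the perfect $E$-modules split off from the trace as a
principal block, and that the functor $\Hom(\one,-)$ only sees this block
(Theorem~\ref{thm:block}). This gives the formula for $t$, and Polishchuk's
Lefschetz reciprocity \cite{Po} shows that its ingredients are virtual
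characters. It follows that $\cH(W,\bm)$ is semisimple unless $q$ is specialised
to an eigenvalue of an element of $W$. Finally we use rational Cherednik
algebras to determine when this can be true (Proposition~\ref{prop:spetsial}).

For Soergel bimodules some of these steps have known counterparts. The algebra
$E$ was determined by Gorsky--Hogancamp--Wedrich \cite[Thm~1.3]{GHW}, following
Elias--Lauda \cite{EL} in cohomological degree zero. For Weyl groups the
principal block corresponds to the principal series of Lusztig's character
sheaves, and geometric formulae for the canonical trace in these terms are due
to Webster--Williamson \cite{WW} and Trinh \cite{Tr}. Our argument uses neither
geometry nor Kazhdan--Lusztig theory.

We end by pointing out the limits of Theorem~\ref{thm:main}. We do not prove its
converse: no Hecke category for a non-real spetsial group of rank at least two
is constructed here. Nor do we know whether case~(2) occurs. Also, the theorem
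concerns categories over $S(V)$ in characteristic zero. It does not apply to
constructions over other base rings, such as Lusztig's for quasi-split
parameters \cite[Ch.~16]{Lu03} or that of Antor--Elias \cite{AE} in special
characteristic.

\medskip
\subsection*{Structure of the paper}
Section~\ref{sec:back} contains the required facts on Hochschild homology and
categorical traces. In Section~\ref{sec:Hecke} we find non-semisimple
specialisations of Hecke algebras; this is the only place where the
Shephard--Todd classification enters. Hecke categories are defined in
Section~\ref{sec:cat}, where we also give the examples. In
Section~\ref{sec:block} we construct the principal block and prove the results
stated above.

\section{Background material}   \label{sec:back}

\subsection{Graded categories}   \label{subsec:graded}
Let $\sV$ be the symmetric monoidal stable $\infty$-category of complexes of
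$\ZZ$-graded $\CC$-vector spaces with finite dimensional total cohomology. We
call this $\ZZ$-grading \emph{internal}. By a \emph{category} we mean a small
idempotent complete $\sV$-linear stable $\infty$-category, which one may think
of as a dg category with an internal grading. Functors are exact and
$\sV$-linear, and tensor products are derived. Thus $\Hom(X,Y)$ is an internally
graded complex. The shift $\langle1\rangle$ raises internal degrees by one, and
$K_0$ is a $\ZZ[v^{\pm1}]$-module via $v[X]=[X\langle1\rangle]$. Generation is
understood with respect to both shifts, cones and direct summands.

Let $M$ be a complex whose cohomology is bounded below in the internal degree
and finite dimensional in each internal degree. For an endomorphism $f$ of
degree zero we set
$$\str_v(f\mid M)=\sum_{i,j}(-1)^i\operatorname{tr}\big(f\mid\rH^i(M)_j\big)v^j,
  \qquad \dim_vM=\str_v(\id\mid M).$$

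Throughout, $V$ is a complex vector space of dimension $n$ and $R=S(V)$, with
$V$ in internal degree $d>0$ and cohomological degree~$0$. We put $q=v^d$ and
write $\Perf(R)$ for the category of perfect complexes of graded $R$-modules. A
module category $\sC$ over $\Perf(R)$ is \emph{smooth and proper over $R$} if
its diagonal bimodule is perfect and all $\Hom(X,Y)$ lie in $\Perf(R)$. This is
preserved by base change and by forgetting the grading. We use two standard
consequences (see \cite{TV}). First, $X\mapsto\Hom(X,-)$ is an equivalence from
$\sC^{\mathrm{op}}$ to $\sC^\vee:=\Fun_R(\sC,\Perf(R))$. Second, the category
$\Fun_R(\sC,\sC)$ of $R$-linear endofunctors is generated by those which factor
through $\Perf(R)$.

\subsection{Hochschild homology}
For an endofunctor $F$ of a category $\sC$ let
$$\HH(\sC,F)=\int^{Z\in\sC}\Hom(Z,FZ)$$
be the derived coend over $\CC$, computed by the cyclic bar complex, and let
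$\HH(\sC)=\HH(\sC,\id)$. All maps between such complexes that occur below are
induced by a functor together with a map of coefficient bimodules. We specify
them by their effect on the chains $(Z,\phi)$ of length zero. The class of
$(Z,\id_Z)$ in $\HH(\sC)$ is denoted $\{Z\}$.

Let $\Om=\HH(\Perf(R))$. This is a commutative dg algebra with cohomology
$R\otimes\Lambda V$. It lives in non-negative internal degrees, and
$\Om_0=\CC$. If $\sC$ and $F$ are $R$-linear then $\HH(\sC,F)$ is an
$\Om$-module, and
\begin{equation}   \label{eq:base change}
 \HH(\sC,F)\otimes_\Om R\simeq\HH(\sC/R,F),\qquad
 \HH(\sC,F)\otimes_\Om\CC\simeq\HH(\sC\otimes_R\CC,F\otimes_R\CC),
\end{equation}
where $\HH(\sC/R,F)$ is Hochschild homology relative to $R$.

We need two results from the literature. The first is a consequence of
Kaledin's degeneration theorem.

\begin{thm}[{\cite[Thm~1.3]{Mat}}]   \label{thm:Mathew}
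 If $\sC$ is a smooth and proper dg category over a commutative $\QQ$-algebra
 $S$, then the cohomology groups of $\HH(\sC/S)$ are finitely generated
 projective $S$-modules.
\end{thm}

\begin{thm}[Lefschetz reciprocity \cite{Po}]   \label{thm:Pol}
 Let $\sO$ be an ungraded smooth and proper dg category over $\CC$, let $F$ be
 an autoequivalence and $G$ an endofunctor of $\sO$, and fix an isomorphism
 $FG\simeq GF$. Then the induced maps satisfy
 $$\str\big(F_*\mid\HH(\sO,G)\big)=\str\big(G_*\mid\HH(\sO,F^{-1})\big).$$
\end{thm}

The maps $G_*$ are compatible with composition, see \cite[\S2.1]{Po}.

The next lemma is a version over $\Om$ of the non-degeneracy of the canonical
pairing on Hochschild homology, which over a field is shown in \cite[\S2.3]{Po}.
For $F\in\Fun_R(\sC,\sC)$ put
$\HH'(\sC,F)=\int^{\eta\in\sC^\vee}\Hom(\eta F,\eta)$. Evaluation of functors
induces a pairing
\begin{equation}   \label{eq:pairing}
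 \HH'(\sC,F)\otimes\HH(\sC,F)\to\Om,\qquad
 (\eta,\psi)\otimes(Z,\phi)\mapsto\big(\eta Z,\ \psi_Z\circ\eta(\phi)\big),
\end{equation}
which is $\Om$-linear in the second argument.

\begin{lem}   \label{lem:duality}
 Let $\sC$ be smooth and proper over $R$ and let $F\in\Fun_R(\sC,\sC)$. Then
 $\HH(\sC,F)$ is a perfect $\Om$-module, and \eqref{eq:pairing} induces an
 equivalence $\HH'(\sC,F)\to\Hom_\Om(\HH(\sC,F),\Om)$.
\end{lem}

\begin{proof}
The map is a natural transformation between exact functors of $F$, so it
suffices to check both assertions on generators of $\Fun_R(\sC,\sC)$. If
$\sC=\Perf(R)$ we may thus take $F=\id$, and then \eqref{eq:pairing} is the
multiplication of $\Om$.

In general we may assume that $F=\beta\al$ with $R$-linear functors
$\al:\sC\to\Perf(R)$ and $\beta:\Perf(R)\to\sC$. Put $G=\al\beta$ and consider
$$\begin{aligned}
 \al_*&:\HH(\sC,F)\to\HH(\Perf(R),G),& (Z,\phi)&\mapsto(\al Z,\al(\phi)),\\
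 \al^*&:\HH'(\Perf(R),G)\to\HH'(\sC,F),& (\theta,\psi)&\mapsto(\theta\al,\psi\al).
\end{aligned}$$
Both maps are equivalences. Indeed, they are the identifications obtained by
evaluating
$$\int^{Z,K}\Hom(Z,\beta K)\otimes\Hom(K,\al Z)\quad\text{and}\quad
  \int^{\eta,\theta}\Hom(\eta\beta,\theta)\otimes\Hom(\theta\al,\eta)$$
with the Yoneda lemma in the two possible orders. The map $\al_*$ is
$\Om$-linear, and by \eqref{eq:pairing} the map $\al^*$ is its transpose. So the
claim for $F$ follows from that for $G$.
\end{proof}

\subsection{The trace of a monoidal category}   \label{subsec:trace}
Let $\sC$ be a monoidal category which is \emph{rigid}, that is, all objects
have left and right duals. We write the product as juxtaposition, and $\la_Y$
for the action of $Y\in\sC$ on a left module category. We call $\sC$
\emph{pivotal} if its double dual functor is monoidally isomorphic to the
identity. The \emph{trace} of $\sC$ is the category
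$\sT=\sC\otimes_{\sC\otimes\sC^{\mathrm{rev}}}\sC$. It is generated by the image
of a functor $\Tr:\sC\to\sT$ satisfying $\Tr(XY)\simeq\Tr(YX)$. We recall three
formal properties; see \cite[\S3]{GKRV}, and \cite[Def.~6.16]{GHW} for an
explicit dg model.
\begin{enumerate}
 \item[(T1)] We have $\Hom(\Tr X,\Tr Y)\simeq\int^Z\Hom(ZX,YZ)$. The composite
  of $(Z,\phi)$ followed by $(Z',\psi)$ is
  $(Z'Z,(\psi\otimes\id_Z)(\id_{Z'}\otimes\phi))$, and $\Tr(f)=(\one,f)$.
 \item[(T2)] For a left $\sC$-module category $\sM$, the assignment
  $\Tr Y\mapsto\HH(\sM,\la_Y)$ extends to a functor $\Psi_\sM$ from $\sT$ to
  graded complexes, with morphisms acting by the formula in (T1). A
  $\sC$-linear functor $\sM\to\sM'$ induces a natural transformation
  $\Psi_\sM\to\Psi_{\sM'}$. We have $\Psi_\sC=\Hom(\Tr\one,-)$.
 \item[(T3)] If $\sC$ is pivotal, there is a functor $\Phi$ from $\sT$ to graded
  complexes with $\Phi\circ\Tr\simeq\Hom(\one,-)$.
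\end{enumerate}
For (T3), note that the pairing $(X,Y)\mapsto\Hom(\one,XY)$ is balanced on both
sides up to a twist by the double dual (see \cite[Ch.~1, \S9.2]{GR}). So it
descends to $\sT$ when $\sC$ is pivotal. This is the only consequence of
pivotality that we use.

\subsection{Graded modules and virtual characters}

\begin{lem}   \label{lem:Nakayama}
 Let $E$ be a dg algebra living in non-negative internal degrees, such that
 $E_0$ is a finite dimensional semisimple algebra in cohomological degree~$0$.
 Let $M$ be a right $E$-module which is bounded below in the internal degree.
 \begin{enumerate}
  \item[\rm(a)] If $M\otimes_EE_0=0$ then $M=0$.
  \item[\rm(b)] If $M\otimes_EE_0$ has finite dimensional cohomology, then $M$
   is a finite iterated extension of shifts of modules $bE$, for idempotents
   $b\in E_0$.
 \end{enumerate}
\end{lem}

\begin{proof}
Suppose $M\ne0$ and let $j$ be minimal with $M_j\ne0$. Then
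$(M\otimes_EE_0)_j\simeq M_j$, which gives~(a). In~(b) it follows that
$M_j\otimes_{E_0}E$ is a finite sum of shifts of modules $bE$. Let $M'$ be the
cone of $M_j\otimes_{E_0}E\to M$. Then $M'\otimes_EE_0$ is obtained from
$M\otimes_EE_0$ by removing the part of internal degree~$j$. We conclude by
induction on the dimension of the cohomology.
\end{proof}

A \emph{virtual character} of a $\CC$-algebra is an integral linear combination
of characters of finite dimensional modules.

\begin{lem}   \label{lem:virtual}
 A virtual character of a $\CC$-algebra $Q$ which vanishes on a two-sided ideal
 $I$ is a virtual character of $Q/I$.
\end{lem}

\begin{proof}
Write it as $\theta=\sum_in_i\theta_i$, where $n_i\ne0$ and the $\theta_i$ are
the characters of pairwise non-isomorphic simple modules $U_i$. By the density
theorem $Q$ surjects onto $\prod_i\End(U_i)$, so the image of $I$ is a product
of some of the factors. As $\theta$ vanishes on none of them, $I$ acts as zero
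on every $U_i$.
\end{proof}

\section{Hecke algebras and their non-semisimple specialisations}   \label{sec:Hecke}
In this section $W\le\GL(V)$ is an irreducible complex reflection group with
degrees $d_1\le\cdots\le d_n$. For a reflecting hyperplane $H$ let $W_H$ be its
pointwise stabiliser, $e_H=|W_H|$, and let $\al_H\in V^*$ have kernel $H$. An
eigenvalue of an element of $W$ will be called an \emph{eigenvalue of $W$}. Its
order divides one of the $d_i$, since some basic invariant does not vanish on
the eigenvector.

\subsection{From Dunkl operators to Hecke algebras}
Let $B$ be the braid group of $W$ (see \cite{BMR}). The algebra $\cH(W,\bm)$ is
the quotient of $\CC[v^{\pm1}]B$ by the relations $(\cH)$. It is free of rank
$|W|$ (see \cite{Eti}). We write $\cH(W,\bm)_\xi$ for its specialisation at
$v=\xi\in\CC^\times$, so that $\cH(W,\bm)_1=\CC W$. As the abelianisation of $B$
is free on the orbits of hyperplanes, the braid reflections in any one orbit may
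be rescaled by a unit. In particular, if $e_H=2$ then rescaling by $-v^{-m_H}$
shows that the sign of $m_H$ does not affect the isomorphism type.

We recall some results of Ginzburg--Guay--Opdam--Rouquier \cite{GGOR}. For
$j\in\ZZ/e_H\ZZ$ let $\epsilon_{H,j}\in\CC W_H$ be the idempotent of the
character by which $W_H$ acts on $\al_H^j$. Let $\kappa_{H,j}\in\CC$ be constant
on orbits of hyperplanes, with $\kappa_{H,0}=0$. The associated rational
Cherednik algebra acts on $\CC[V]=S(V^*)$. It is generated by $V^*$, $W$ and the
Dunkl operators
$$\nabla_y=\partial_y+\sum_H\frac{\al_H(y)}{\al_H}\,z_H\quad(y\in V),\qquad
  \text{where } z_H=e_H\sum_j\kappa_{H,j}\,\epsilon_{H,j}.$$
The KZ functor goes from its category $\mathcal O$ to modules for the Hecke
algebra in which a braid reflection around $H$ has the eigenvalues
$\exp(2\pi\bi(\kappa_{H,j}-j/e_H))$. It kills finite dimensional modules and is
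fully faithful on projective objects \cite[Thms~5.13 and~5.16]{GGOR}. If the
Hecke algebra is semisimple, then so is the endomorphism algebra of a projective
generator of $\mathcal O$. All objects of $\mathcal O$ are then projective, so
there is no non-zero finite dimensional one.

\begin{lem}   \label{lem:Dunkl}
 Let $k\ge1$ be such that $S^k(V^*)$ is an irreducible $W$-module, and assume
 that $k=1$ or $n=2$. Choose $j_H\in\ZZ/e_H\ZZ$, constant on orbits, and put
 $$D=\sum_He_Hm_H\left(\delta_{j_H,0}
   -\frac{\dim\epsilon_{H,j_H}S^k(V^*)}{\dim S^k(V^*)}\right).$$
 If $D\ne0$, then $\cH(W,\bm)_\xi$ is not semisimple for
 $\xi=\exp(\pm2\pi\bi k/D)$.
\end{lem}

\begin{proof}
The algebras for the two signs are complex conjugate, so it suffices to treat
one. Put $c=k/D$ and $\kappa_{H,j}=c\,m_H(\delta_{j_H,j}-\delta_{j_H,0})$. After
rescaling the braid reflections, the corresponding Hecke algebra is
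$\cH(W,\bm)_\xi$ with $\xi=\exp(2\pi\bi c)$.

We have $z_H=c\,e_Hm_H(\epsilon_{H,j_H}-\delta_{j_H,0})$. The element
$\sum_Hz_H$ is central in $\CC W$, and taking traces shows that it acts on
$S^k(V^*)$ by the scalar $-cD=-k$. Let $(x_i)$, $(y_i)$ be dual bases of $V^*$
and $V$. Then $\sum_ix_i\nabla_{y_i}=\sum_ix_i\partial_{y_i}+\sum_Hz_H$ vanishes
on $S^k(V^*)$. So the $W$-equivariant map
$$S^k(V^*)\to V^*\otimes S^{k-1}(V^*),\qquad
  f\mapsto\sum_ix_i\otimes\nabla_{y_i}f,$$
takes values in the kernel of multiplication. This kernel is zero if $k=1$, and
has dimension $k-1<\dim S^k(V^*)$ if $n=2$. By irreducibility the map is zero.
Hence the polynomials without terms of degree less than $k$ form a submodule of
$\CC[V]$, and the quotient is a non-zero finite dimensional object of
$\mathcal O$.
\end{proof}

For $k=1$ and $\bm=(1,\ldots,1)$ this is the well-known one dimensional module
at the parameter $1/h$, where $h=\frac1n\sum_He_H$ is the generalised Coxeter
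number of Gordon--Griffeth \cite{GG}.

\subsection{A criterion for being spetsial}

\begin{prop}   \label{prop:spetsial}
 Suppose that $\cH(W,\bm)_\xi$ is semisimple for all $\xi\in\CC^\times$ which
 are not eigenvalues of $W$. Then $|m_H|=1$ for all $H$. Moreover either $W$ is
 spetsial, or $W\in\{G_5,G_{10}\}$ and the two entries of $\bm$ have opposite
 signs.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:Dunkl} with $k=1$, taking $j_H=0$ if $m_H>0$ and $j_H=1$ if
$m_H<0$. Then $D=\frac1n\sum_He_H|m_H|\ge h$. By hypothesis $\exp(2\pi\bi/D)$ is
an eigenvalue of $W$. Its order is at least $D$, so
\begin{equation}   \label{eq:h}
 h\le D\le d_n.
\end{equation}
For $W=G(e,p,n)$ with $1<p<e$ and $n\ge2$ we have $h=e(n-1)+e/p$, which exceeds
all the degrees $e,2e,\ldots,(n-1)e,ne/p$. For the other groups which are not
well-generated the values are as follows.
$$\begin{array}{c|cccccccc}
  W& G_7& G_{11}& G_{12}& G_{13}& G_{15}& G_{19}& G_{22}& G_{31}\\ \hline
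  h& 18& 36& 12& 18& 30& 90& 30& 30\\
  d_n& 12& 24& 8& 12& 24& 60& 20& 24
\end{array}$$
So $W$ is well-generated. Then $h=d_n$, by the duality between degrees and
codegrees (see \cite{BMR}), and \eqref{eq:h} gives $|m_H|=1$ for all $H$.

There are eight well-generated groups which are not spetsial, all of rank two.
They are listed in Table~\ref{tab:rank 2}, where $e^N$ stands for $N$
hyperplanes with $e_H=e$. Up to scalars, $G_5$ is the binary tetrahedral group,
$G_9$ and $G_{10}$ are the binary octahedral group, and the others are the
binary icosahedral group. So $S^k(V^*)$ is irreducible for $k\le2$, $k\le3$ and
$k\le5$, respectively.

\begin{table}[ht]
\caption{The non-spetsial well-generated groups}   \label{tab:rank 2}
$$\begin{array}{c|c|c|c|c}
  W& d_1,d_2& \text{hyperplanes}& k& D/k\\ \hline
  G_5& 6,12& 3^8& 2& 8\\
  G_9& 8,24& 2^{12}\,4^6& 3& 10\\
  G_{10}& 12,24& 3^8\,4^6& 3& 10\\
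  G_{16}& 20,30& 5^{12}& 5& 8\\
  G_{17}& 20,60& 2^{30}\,5^{12}& 5& 14\\
  G_{18}& 30,60& 3^{20}\,5^{12}& 5& 16\\
  G_{20}& 12,30& 3^{20}& 5& 8\\
  G_{21}& 12,60& 2^{30}\,3^{20}& 5& 14
\end{array}$$
\end{table}

The hypothesis is unchanged if $\bm$ is replaced by $-\bm$, or if the sign of
$m_H$ is changed on an orbit with $e_H=2$. Hence we may assume that all $m_H=1$,
unless $W\in\{G_5,G_{10},G_{18}\}$ and the two signs differ. If all $m_H=1$ we
take all $j_H=0$. Then
$$D=\frac1{k+1}\sum_He_H\big(k-\lfloor k/e_H\rfloor\big).$$
For the values of $k$ in Table~\ref{tab:rank 2}, the integer $D/k$ divides
neither degree. So Lemma~\ref{lem:Dunkl} contradicts the hypothesis.

It remains to exclude $G_{18}$ with $m_H=1$ for $e_H=3$ and $m_H=-1$ for
$e_H=5$. Take $k=4$, with $j_H=1$ on the first orbit and $j_H=0$ on the second.
Then $D=-60\cdot\frac25-60\cdot\frac45=-72$, and $|D/k|=18$ divides neither
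degree.
\end{proof}

\section{Hecke categories for complex reflection groups}   \label{sec:cat}

\subsection{Definition and first properties}
Let $W\le\GL(V)$ be a finite group, and let $\sC$ be a rigid monoidal category
with an identification $\End(\one)=R$. The unit object generates a copy of
$\Perf(R)$, and we regard $\sC$ as $R$-linear through multiplication by this
subcategory from the \emph{right}. We say that an invertible object $T$
\emph{induces} $w\in W$ if $\id_T\otimes r=w(r)\otimes\id_T$ in $\rH^0\End(T)$
for all $r\in R$. If $T$, $T'$ induce $w$, $w'$, then $TT'$ induces $ww'$.

\begin{defn}   \label{def:Hecke cat}
 We call $\sC$ a \emph{Hecke category} for $W$ if
 \begin{enumerate}
  \item[\rm(1)] $\sC$ is smooth and proper over $R$;
  \item[\rm(2)] there are invertible objects $T_w$ inducing $w$, for $w\in W$,
   with $T_1=\one$, which generate the ungraded category
   $\sC\otimes_R\Frac(R)$; and
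  \item[\rm(3)] $\sC$ is pivotal.
 \end{enumerate}
\end{defn}

For a Hecke category let $A=\CC\otimes K_0(\sC)$ and
$t([Y])=(1-q)^n\dim_v\Hom(\one,Y)$. By~(1) this defines a
$\CC[v^{\pm1}]$-linear map $t:A\to\CC[v^{\pm1}]$ with $t(1)=1$. It is a trace
form by~(T3).

\begin{lem}   \label{lem:torsion}
 Suppose that the $\Hom$ complexes of $\sC$ are perfect over $R$. Let $T$, $T'$
 be invertible objects inducing distinct elements $w,w'\in W$. Then
 $\rH^*\Hom(T,T')$ is a torsion $R$-module, and $(1-q)^n\dim_v\Hom(T,T')$ is
 divisible by $1-q$.
\end{lem}

\begin{proof}
The left action of $r\in R$ commutes with all morphisms. On $T$ and $T'$ it
agrees with the right action of $w^{-1}(r)$ and $w'^{-1}(r)$, respectively. So
$\rH^*\Hom(T,T')$ is killed by $w^{-1}(r)-w'^{-1}(r)$, which is non-zero for
some $r\in V$. It is therefore a finitely generated module over a polynomial
ring in $n-1$ variables of degree~$d$.
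\end{proof}

\begin{defn}   \label{def:categorifies}
 Let $W$ be a reflection group. A Hecke category $\sC$ for $W$
 \emph{categorifies} $\cH(W,\bm)$ if there is a homomorphism of
 $\CC[v^{\pm1}]$-algebras $\vhi:\cH(W,\bm)\to A$ such that
 \begin{enumerate}
  \item[\rm(1)] the image of each braid reflection around $H$ is a scalar
   multiple of the class of an invertible object inducing a generator of $W_H$;
   and
  \item[\rm(2)] $t\circ\vhi$ is a symmetrising form on $\cH(W,\bm)$.
 \end{enumerate}
\end{defn}

Condition~(2) holds if $t\circ\vhi$ is the specialisation of the canonical trace
of \cite{BMM99}, which is now known to be symmetrising for all $W$ by
Chavli--Chlouveraki--Pfeiffer--Psaromiligkos \cite{CCPP}. It also holds if
$\vhi$ is an isomorphism and $\sC$ has standard objects in the following sense.

\begin{lem}   \label{lem:standard}
 Let $\sC$ be pivotal with $\End(\one)=R$. Suppose that $\sC$ is generated by
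 invertible objects $T_w$ inducing $w\in W$, with $T_1=\one$. Suppose also that
 all $\Hom(T_w,T_u)$ are perfect over $R$, and vanish when $w>u$ for some total
 order on $W$. Then $\sC$ is a Hecke category, the $[T_w]$ form a basis of $A$,
 and $t$ is a symmetrising form on $A$.
\end{lem}

\begin{proof}
As $\End(T_w)=R$, the $T_w$ form a full exceptional collection over $R$. So
$\sC$ is smooth and proper over $R$ (see \cite{LS}) and the $[T_w]$ form a basis
of $A$. The matrix with entries $t([T_w]^{-1}[T_u])$ is unitriangular. Hence the
map from $A$ to its dual defined by $t$ is surjective, and so bijective.
\end{proof}

\subsection{The real and the cyclic cases}
The two examples in this subsection are not needed for the proofs of the main
results.

\begin{prop}   \label{prop:real}
 If $W$ is a real reflection group, then the dg category of bounded complexes of
 Soergel bimodules is a Hecke category, with $d=2$, which categorifies the
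 spetsial Hecke algebra of $W$.
\end{prop}

\begin{proof}
Soergel bimodules form a pivotal category \cite{EW} whose split Grothendieck
ring is the Hecke algebra \cite{So07}. The Rouquier complexes of the positive
lifts of the elements $w\in W$ are invertible \cite{Ro06} and induce $w$. They
form a full exceptional collection by \cite{LW}. Now apply
Lemma~\ref{lem:standard}.
\end{proof}

For cyclic groups we use the positive part of the small quantum group of
$\mathfrak{sl}(2|1)$, together with a window argument of the kind familiar from
derived categories of GIT quotients \cite{HL}. Other categories attached to
these groups are studied in \cite{BR,GT}.

\begin{prop}   \label{prop:cyclic}
 If $W\le\GL_1(\CC)$ is cyclic of order $e\ge2$, then its spetsial Hecke algebra
 is categorified by a Hecke category, with $d=1$ and $\bm=(-1)$.
\end{prop}

\begin{proof}
Let $\ze$ be a primitive $e$th root of unity. Give $\ZZ^2$-graded vector spaces
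the braiding with matrix
$\left(\begin{smallmatrix}-1&\ze\\1&-1\end{smallmatrix}\right)$, and let
$$\fu=\CC\langle a,b\rangle/\big(a^2,\ b^2,\ (ab-\ze ba)^e\big),\qquad
  \deg a=(1,0),\quad\deg b=(0,1).$$
This is a braided Hopf algebra with $a,b$ primitive. Indeed, $g=ab-\ze ba$ has
coproduct $g\otimes1+(1-\ze)a\otimes b+1\otimes g$, whose terms $\ze$-commute
modulo $a^2,b^2$, so that $g^e$ is primitive. A basis of $\fu$ consists of
$(ab)^e$ and the alternating words of length less than $2e$.

Let $\sD$ be the bounded derived category of finite dimensional $\ZZ^2$-graded
$\fu$-modules. It is rigid monoidal, and generated by the one dimensional
modules $\CC(i,j)$. The double dual changes the signs of $a$ and $b$, so
multiplication by $(-1)^{i+j}$ in degree $(i,j)$ is a pivotal structure.
Multiplication by $(-1)^i$ in degree $(i,j)$ is a half-braiding for $\CC(1,0)$.
Thus $L=\CC(1,0)[1]$ is central, with trivial self-braiding and dimension~$1$,
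and $\sD$ becomes a $\sV$-linear pivotal category with $\langle-1\rangle$ given
by tensoring with $L$.

Put $\fu'=\CC[a]/(a^2)$ and $T=\CC(1,1)$. For $j<e$ the complex $\Hom(\one,T^j)$
can be computed over $\CC\langle a,b\rangle/(a^2,b^2)$, since the remaining
relation has second degree $e$. The Ext algebra of this algebra has a basis
consisting of the powers of two classes, dual to $a$ and to $b$. So
$\Hom(\one,T^j)$ is zero for $j<0$ and one dimensional for $0<j<e$, while
$\End(\one)=\CC[x]=R$. Here $x:\one\to L$ is the class of the extension
$0\to\CC(1,0)\to\fu'\to\CC\to0$. The actions of $a$ on $T\otimes\fu'$ and on
$\fu'\otimes T$ differ by the factor $-\ze$, and the half-braiding on $T$ is
$-1$. So $T$ induces a generator of $W$.

Let $P=\fu/\fu a$ and $P_j=P\otimes\CC(0,j)$. The module $P$ is uniserial, with
composition factors $\CC(j,j)$ and $\CC(j,j+1)$ for $0\le j<e$. As
$\CC(i,j)\otimes P\cong P\otimes\CC(i,j)$, the $P_j$ generate a two-sided tensor
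ideal $\sN$ of $\sD$. Let $\sC=\sD/\sN$, a pivotal category.

The algebra $\fu$ is free over $\fu'$ on either side. The module $P$ is induced
from the $\fu'$-module $\CC(0,0)$. It is also coinduced from $\CC(e-1,e)$, since
the natural map to the coinduced module is injective on the socle and the
dimensions agree. So $\Hom(P_j,M)=0$ if $M$ vanishes in second degree $j$, and
$\Hom(M,P_j)=0$ if $M$ vanishes in second degree $j+e$. Let $\sN_-$ and $\sN_+$
be generated by the $P_j$ with $j<0$ and with $j\ge0$, respectively, and let
$\sW$ be generated by $\one,T,\ldots,T^{e-1}$. We obtain
$$\Hom(\sN_-,\sW)=\Hom(\sN_-,\sN_+)=\Hom(\sW,\sN_+)=0.$$
These three subcategories generate $\sD$, because $P_j$ is one dimensional in
its extreme second degrees $j$ and $j+e$. So they form a semiorthogonal
decomposition, and $\sW\to\sC$ is an equivalence. Hence Lemma~\ref{lem:standard}
applies to $\sC$ and the objects $\one,T,\ldots,T^{e-1}$. Finally
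$[\CC(1,0)]=-v^{-1}$, so in $K_0(\sC)$ we have
$$0=[P]=(1-v[T])\big(1+[T]+\cdots+[T]^{e-1}\big).$$
Thus $\si\mapsto[T]$ defines an isomorphism $\cH(W,(-1))\to A$.
\end{proof}

\section{The principal block of the trace}   \label{sec:block}
Throughout this section $W\le\GL(V)$ is finite, $\sC$ is a Hecke category for
$W$, and $\sT$ is its trace. By (T1),
$$E:=\End(\Tr\one)=\HH(\sC)$$
is a dg algebra with $\{X\}\{Y\}=\{XY\}$, and $\Perf(R)\to\sC$ induces an
algebra map $\Om\to E$. For $Y\in\sC$ the functor $\la_Y$ is $R$-linear, and the
$\Om$-module structure on $\HH(\sC,\la_Y)=\Hom(\Tr\one,\Tr Y)$ is the
restriction of its right $E$-module structure.

Let $\sO=\sC\otimes_R\CC$. This is a left $\sC$-module category which is smooth
and proper over $\CC$. We will compare the functors $\Phi$ from (T3) and
$\Psi:=\Psi_\sO$ from (T2).

\subsection{The endomorphism algebra of the unit}

\begin{prop}   \label{prop:E}
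 The following hold:
 \begin{enumerate}
  \item[\rm(a)] The classes $\{T_w\}$, $w\in W$, form a basis of $E$ as a right
   $\Om$-module.
  \item[\rm(b)] There are roots of unity $\eps_w$ such that
   $w\mapsto\eps_w\{T_w\}$ defines an algebra isomorphism $\CC W\to E_0$. Under
   it, the action of $E_0$ on $\Phi(\Tr\one)=R$ is the natural action of $W$.
 \end{enumerate}
\end{prop}

\begin{proof}
Let $K=\Frac(R)$. By Lemma~\ref{lem:torsion} and
Definition~\ref{def:Hecke cat}(2), the category $\sC\otimes_RK$ is a product of
copies of $\Perf(K)$, one for each $T_w$. So $\HH(\sC/R)\otimes_RK$ has
dimension $|W|$ and lies in cohomological degree~$0$. By
Theorem~\ref{thm:Mathew}, $\HH(\sC/R)$ is then a projective $R$-module of rank
$|W|$ in cohomological degree~$0$.

The functor $\Hom(T_w,-)$ induces an $R$-linear form on $\HH(\sC/R)$. Its value
on $\{X\}$ is the integer $\rk\Hom(T_w,X)$, the Euler characteristic over $K$.
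Its value on $\{T_u\}$ is therefore $\delta_{w,u}$. So the $\{T_w\}$ span a free
direct summand of rank $|W|$, and hence form a basis of $\HH(\sC/R)$.

Now consider the map $\bigoplus_w\{T_w\}\Om\to E$. Its cone is a perfect
$\Om$-module by Lemma~\ref{lem:duality}. By \eqref{eq:base change} the cone is
killed by $-\otimes_\Om R$, so also by $-\otimes_\Om\CC$. It vanishes by
Lemma~\ref{lem:Nakayama}(a). This proves~(a). It also shows that $E$ lives in
non-negative internal degrees, that $E_0=\bigoplus_w\CC\{T_w\}$, and that
\begin{equation}   \label{eq:rank}
 \{X\}=\sum_{w\in W}\rk\Hom(T_w,X)\,\{T_w\}\qquad\text{for all }X\in\sC.
\end{equation}

The object $T_w^{|W|}$ and its inverse induce $1\in W$. By \eqref{eq:rank} and
Lemma~\ref{lem:torsion} their classes are integer multiples of $1\in E_0$,
whence $\{T_w\}^{|W|}=\pm1$. So $\{T_w\}$ acts on $\Phi(\Tr\one)_0=\CC$ by a
root of unity, which we call $\eps_w^{-1}$. For $r\in R$ the element $\Tr(r)$
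acts on $\Phi(\Tr\one)=R$ as multiplication by $r$. As $T_w$ induces $w$, we have
$\{T_w\}\Tr(r)=\Tr(w(r))\{T_w\}$ in $\rH^0(E)$. Applying this to $1\in R$ shows
that $\eps_w\{T_w\}$ sends $r$ to $w(r)$. Distinct automorphisms of $R$ are
linearly independent, so $E_0$ acts faithfully on $R$, and~(b) follows.
\end{proof}

From now on we identify $E_0$ with $\CC W$. By Proposition~\ref{prop:E}(a), the
projection $E\to E_0$ induces an equivalence of left $E$-modules
\begin{equation}   \label{eq:E0}
 E\otimes_\Om\CC\simeq E_0.
\end{equation}
The functor $\sC\to\sO$ induces an $E$-linear map $E\to\Psi(\Tr\one)=\HH(\sO)$.
By \eqref{eq:base change} and \eqref{eq:E0} it is an equivalence in internal
degree zero, and its target vanishes in the other degrees. So
$\Psi(\Tr\one)\simeq E_0$ as left $E$-modules.

\subsection{Splitting off the principal block}
For an idempotent $b\in\CC W$ let $b\Tr\one$ denote the corresponding summand of
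$\Tr\one$.

\begin{thm}   \label{thm:block}
 For every $Y\in\sC$ there is a decomposition $\Tr Y\simeq P\oplus N$ in $\sT$
 such that
 \begin{enumerate}
  \item[\rm(a)] $P$ is a finite iterated extension of shifts of objects
   $b\Tr\one$;
  \item[\rm(b)] $\Hom(\Tr\one,N)=0$ and $\Hom(N,\Tr\one)=0$; and
  \item[\rm(c)] $\Phi(N)=0$ and $\Psi(N)=0$.
 \end{enumerate}
\end{thm}

\begin{proof}
Let $M=\Hom(\Tr\one,\Tr Y)=\HH(\sC,\la_Y)$. It is perfect over $\Om$ by
Lemma~\ref{lem:duality}. So it is bounded below in the internal degree, and by
\eqref{eq:E0} the complex $M\otimes_EE_0\simeq M\otimes_\Om\CC$ has finite
dimensional cohomology. By Lemma~\ref{lem:Nakayama}(b), $M$ is a finite iterated
extension of shifts of modules $bE$. Hence $P:=M\otimes_E\Tr\one$ is an object
of $\sT$ as in~(a). Complete the evaluation map to a triangle
\begin{equation}   \label{eq:triangle}
 P\to\Tr Y\to N\to P[1].
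\end{equation}
By construction $\Hom(\Tr\one,N)=0$.

The $R$-linear functor $p=\Hom(\one,-):\sC\to\Perf(R)$ induces a map of right
$\Om$-modules $p_*:E\to\Om$. For $X\in\sT$, composition followed by $p_*$ gives
a natural map
\begin{equation}   \label{eq:CY}
 \Hom(X,\Tr\one)\to\Hom_\Om\big(\Hom(\Tr\one,X),\Om\big).
\end{equation}
We claim that it is an equivalence. It suffices to check this for $X=\Tr Y'$
with $Y'\in\sC$. By rigidity $p(Z'-)$ is represented by a dual of $Z'$. So
$Z'\mapsto p(Z'-)$ is an equivalence $\sC\to\sC^\vee$, by
Section~\ref{subsec:graded}. It carries right multiplication by $Y'$ to
composition with $\la_{Y'}$. By (T1) it therefore identifies
$$\Hom(\Tr Y',\Tr\one)=\int^{Z'}\Hom(Z'Y',Z')$$
with $\HH'(\sC,\la_{Y'})$, and composition followed by $p_*$ with the pairing
\eqref{eq:pairing}. The claim now follows from Lemma~\ref{lem:duality}.

Taking $X=N$ in \eqref{eq:CY} gives $\Hom(N,\Tr\one)=0$, which proves~(b). Then
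$\Hom(N,P)=0$ by~(a), so \eqref{eq:triangle} splits.

Every cohomology class $f$ of $\Phi(\Tr Y)=\Hom(\one,Y)$ is the image of
$1\in\Phi(\Tr\one)$ under $\Phi(\Tr f)$. By~(b) the composite of $\Tr f$ with
$\Tr Y\to N$ is zero. So the split surjection $\Phi(\Tr Y)\to\Phi(N)$ vanishes
on cohomology, and $\Phi(N)=0$. Finally, by \eqref{eq:E0} and
\eqref{eq:base change},
$$\Psi(P)\simeq M\otimes_E\Psi(\Tr\one)\simeq M\otimes_\Om\CC
  \simeq\HH(\sO,\la_Y)=\Psi(\Tr Y).$$
These complexes have finite dimensional cohomology, and
$\Psi(\Tr Y)\simeq\Psi(P)\oplus\Psi(N)$. Comparing dimensions gives $\Psi(N)=0$.
\end{proof}

\subsection{Deligne--Lusztig multiplicities}
Right multiplication by $T_w$ is an autoequivalence of the left $\sC$-module
$\sC$. It is semilinear over $R$ with respect to a graded automorphism of $R$,
which preserves the augmentation $R\to\CC$. So it descends to a $\sC$-linear
autoequivalence $\rho_w$ of $\sO$. By (T2) this induces a natural automorphism
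$\rho_{w*}$ of $\Psi$. On $\Psi(\Tr\one)=E_0$ it sends $\{X\}$ to $\{XT_w\}$.
Thus
\begin{equation}   \label{eq:right}
 \eps_w\rho_{w*}\text{ acts on }\Psi(\Tr\one)=\CC W
 \text{ as right multiplication by }w.
\end{equation}
We define
$$\mu_w([Y]):=\str_v\big(\rho_{w*}\mid\Psi(\Tr Y)\big)
  =\str_v\big(\rho_{w*}\mid\HH(\sO,\la_Y)\big).$$
Since $\rho_{w*}$ is a natural transformation of an exact functor, this is
additive on triangles. So it gives a $\CC[v^{\pm1}]$-linear map
$\mu_w:A\to\CC[v^{\pm1}]$.

\begin{prop}   \label{prop:mu}
 For all $w\in W$ and $\xi\in\CC^\times$, the specialisation of $\mu_w$ at
 $v=\xi$ is a virtual character of $A/(v-\xi)A$.
\end{prop}

\begin{proof}
Forget the grading of $\sO$. The resulting dg category is smooth and proper over
$\CC$. It has an autoequivalence $\gamma$ which fixes the graded objects and
multiplies morphisms of internal degree $j$ by $\xi^j$. This commutes
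canonically with every graded functor $G$, and acts on $\HH(\sO,G)$ as $\xi^j$
in internal degree $j$. Put $F=\gamma\rho_w$. As $\rho_w$ is $\sC$-linear, we
have isomorphisms $F\la_Y\simeq\la_YF$ for $Y\in\sC$. They are compatible with
products of objects and with isomorphisms of degree zero. By
Theorem~\ref{thm:Pol},
$$\mu_w([Y])|_{v=\xi}=\str\big(F_*\mid\HH(\sO,\la_Y)\big)
  =\str\big(\la_{Y*}\mid\HH(\sO,F^{-1})\big).$$
Let $Q$ be the complex algebra of the monoid of isomorphism classes of objects
of $\sC$. The operators $\la_{Y*}$ make the finite dimensional cohomology of
$\HH(\sO,F^{-1})$ into a $Q$-module, so the right hand side is a virtual
character of $Q$. The left hand side shows that it vanishes on the kernel of the
surjection $Q\to A/(v-\xi)A$. Now apply Lemma~\ref{lem:virtual}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:formula} and of
  Corollary~\ref{cor:degrees}}

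\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For $X\in\sT$ consider the identity
\begin{equation}   \label{eq:Molien}
 \dim_v\Phi(X)=\frac1{|W|}\sum_{w\in W}
 \frac{\str_v\big(\eps_w\rho_{w*}\mid\Psi(X)\big)}{\det_V(1-qw^{-1})}.
\end{equation}
First let $X=b\Tr\one$. By Proposition~\ref{prop:E}(b) we have
$\Phi(X)=bR=b\,\CC W\otimes_{\CC W}R$. By \eqref{eq:right} we have
$\Psi(X)=b\,\CC W$, with $\eps_w\rho_{w*}$ acting as right multiplication by $w$.
Since $\str_v(w^{-1}\mid R)=\det_V(1-qw^{-1})^{-1}$, in this case
\eqref{eq:Molien} is the character formula for the graded dimension of the
$W$-coinvariants of $b\,\CC W\otimes R$.

Both sides of \eqref{eq:Molien} are additive on triangles and compatible with
shifts. So the identity holds for the object $P$ of Theorem~\ref{thm:block}. It
holds for $N$ as well, since then both sides vanish. Hence it holds for
$X=\Tr Y$, and multiplying by $(1-q)^n$ gives the stated formula for $t([Y])$.
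The last assertion is Proposition~\ref{prop:mu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
As $\cH(W,\bm)_1=\CC W$, the algebra $\cH(W,\bm)$ is split semisimple over a
finite extension $L$ of $\CC(v)$. We view $L$ as the function field of a smooth
curve. The map $\mu_w\circ\vhi$ is a trace form, since all its specialisations
are. So $\mu_w\circ\vhi=\sum_\chi n_{\chi,w}\,\chi$ with $n_{\chi,w}\in L$.

By Tits' deformation theorem, at all but finitely many points of the curve the
$\chi$ specialise to the distinct irreducible characters of the specialised
algebra. At these points $n_{\chi,w}$ takes integer values, by
Theorem~\ref{thm:formula}. A non-constant rational function on a curve omits
only finitely many complex values, so $n_{\chi,w}\in\ZZ$. The formula follows by
comparing coefficients in Theorem~\ref{thm:formula} with those of
$t\circ\vhi=\sum_\chi\chi/f_\chi$. For the last assertion, note that
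$\prod_i(1-q^{d_i})/\det_V(1-qw^{-1})$ is the graded trace of $w^{-1}$ on the
coinvariant algebra, and so a linear combination of fake degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\tau=t\circ\vhi$. We first show that $d$ divides each $m_H$. Let $\si$ be
a braid reflection around $H$, and put $e=e_H$ and $x=v^{m_H}$. Multiplying
$(\cH)$ by $\si^{-1}$ gives
$$\si^{e-1}+(1-x)(1+\si+\cdots+\si^{e-2})-x\si^{-1}=0.$$
By Definition~\ref{def:categorifies}(1) and Lemma~\ref{lem:torsion},
$\tau(\si^j)$ is divisible by $1-q$ whenever $e\nmid j$. Since $\tau(1)=1$,
applying $\tau$ shows that $1-v^d$ divides $1-v^{m_H}$. So $d\mid m_H$.

Now let $\eta\in\CC^\times$ not be an eigenvalue of $W$, and choose $\xi$ with
$\xi^d=\eta$. Then $\cH(W,\bm)_\xi=\cH(W,\bm/d)_\eta$. None of the denominators
in Theorem~\ref{thm:formula} vanishes at $v=\xi$. So the specialisation of
$\tau$ is a linear combination of characters of $\cH(W,\bm)_\xi$, and hence
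vanishes on the Jacobson radical. But this specialisation is a symmetrising
form, so it vanishes on no non-zero ideal. Thus $\cH(W,\bm/d)_\eta$ is
semisimple. The theorem now follows from Proposition~\ref{prop:spetsial} applied
to $\bm/d$.
\end{proof}

\end{document}
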